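\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Acceleration-induced nonlocality: divergence of dynamic memory under arbitrarily weak acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The convolution kernel of the nonlocal theory of accelerated observers is known to diverge for certain stepwise accelerations. We show that no special profile and no large velocity is needed. Every bounded Lipschitz acceleration along or about a fixed axis that does not tend to zero contains finite episodes whose kernel grows exponentially. A smooth quasi-periodic motion in three dimensions contains such episodes if and only if it does not consist of null rotations. We also find the optimal bound on the total acceleration and rotation below which no episode diverges, and we show that a divergent kernel produces a divergent measured field for almost every plane wave.
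\end{abstract}

\section{Introduction}

Relativity theory predicts the measurements of an accelerated observer by replacing it, at each instant, with the inertial observer that shares its velocity and spatial axes. This hypothesis of locality suits point particles and rays. For waves, whose measurement takes time, it is an approximation. In Mashhoon's nonlocal theory~\cite{m93}, the measured field therefore includes an integral over the past worldline. The kernel of this integral is constrained, but not determined, by the postulate that radiation cannot stand still for any observer. Two solutions have received particular attention. The original one is a convolution kernel~\cite{m93,mhm}, and its memory is called \emph{dynamic}. The other, favored by Hehl and Obukhov~\cite{ho}, is proportional to the acceleration at the earlier instant, and its memory is called \emph{kinetic}.

The rejection of dynamic memory rests on a result of Chicone and Mashhoon~\cite{cm1}. They studied a constant acceleration that is switched on and later switched off. They proved that the convolution kernel is unbounded if the gain in rapidity exceeds about $1.2931$ or, for circular motion, if the angle traversed exceeds $\pi/2$. They also extended the linear example to smooth profiles close to the step. Their next paper~\cite{cm2} described the general bounded continuous kernel and used data on spin-rotation coupling to argue for the kinetic one. That paper and the review~\cite{m08} quote the divergence from~\cite{cm1}. We know of no proof of divergence for other profiles.

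These examples leave open how widespread the divergence is. The linear one requires $86\%$ of the speed of light, so dynamic memory might still be sound for an observer that only vibrates or wobbles. We show that it is not. What matters is that the acceleration persists, however weak it may be.

The theory is recalled in Section~2. In Section~3 we define a divergent \emph{episode}, i.e.\ a finite stretch of a motion whose kernel grows exponentially, and show that the measured field then grows as well. Section~4 contains the main results. We first obtain the optimal threshold for arbitrary motion; it is $\ln 2$ for pure translation and one radian for pure rotation. We then prove that an acceleration along or about a fixed axis must die out if it has no divergent episode. Next we determine all almost periodic motions in three dimensions that have no divergent episode. Finally, for periodic acceleration we show that all long episodes diverge unless they end near certain exceptional instants. Section~5 discusses the scope of these results.

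Several tools come from earlier work. The use of poles of the Laplace transform, and their persistence under smoothing, is taken from~\cite{cm1}. The rescaling in Section~4.3 is adapted from the theory of differential equations with a large delay~\cite{lwy}. Section~4.2 uses an inequality of Hermite--Biehler type~\cite{levin}, and Appendix~C is related to Bode's sum rule~\cite{bode}. We set $c=1$.

\section{Accelerated observers and nonlocal measurement}

A \emph{motion} is specified by the translational acceleration $\mathbf g(\tau)$ and the rotation frequency $\boldsymbol\Omega(\tau)$, both referred to the observer's frame. They are bounded measurable functions of the proper time $\tau$. We represent the electromagnetic field in the background inertial frame by $f=\mathbf E+i\mathbf B$. The momentarily comoving inertial observer measures $\hat f=\Lambda f$, where
\begin{equation}\label{ode}
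\Lambda'=A\Lambda,\qquad A\mathbf v=-i\,\mathbf a\times\mathbf v,\qquad
\mathbf a=\mathbf g-i\boldsymbol\Omega .
\end{equation}
This is the complex form of the $6\times6$ description in~\cite{cm1}; the matrix with blocks $[\Lambda_1;\Lambda_2]$ used there corresponds to $\Lambda_1-i\Lambda_2$. We have $\Lambda^T\Lambda=I$, $\det\Lambda=1$, $\tr A=0$ and $\tr A^2=2\,\mathbf a\cdot\mathbf a$, where the dot product is bilinear. The operator norm of $\Lambda$ is the exponential of the observer's rapidity. Thus $\Lambda$ is bounded exactly when the speed stays bounded away from $1$.

A physical acceleration has finite duration. By the \emph{episode} $[\tau_0,\tau_1]$ of a motion we mean the history of an observer that has the given $\mathbf g$ and $\boldsymbol\Omega$ on this interval and is inertial before and after it. Its duration is $\alpha=\tau_1-\tau_0$. The stepwise accelerations of~\cite{cm1} are the episodes of uniform motions. When only one starting time is involved, we choose the background frame so that $\Lambda(\tau_0)=I$.

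In the nonlocal theory the measured field is
\begin{equation}\label{ansatz}
F(\tau)=\hat f(\tau)+\int_{\tau_0}^{\tau}K(\tau,\tau')\hat f(\tau')\,d\tau',
\end{equation}
and Mashhoon's postulate takes the form~\cite{m93,cm1}
\begin{equation}\label{post}
\Lambda(\tau_0)=\Lambda(\tau)+\int_{\tau_0}^{\tau}K(\tau,\tau')\Lambda(\tau')\,d\tau'.
\end{equation}

\section{Memory kernels}

\subsection{The kinetic kernel}

Equation~\eqref{post} is solved by $K(\tau,\tau')=-A(\tau')$. This kernel vanishes for $\tau'>\tau_1$, so the integral in~\eqref{ansatz} is constant once the episode is over. A bounded incident field therefore gives a bounded measured field for every episode.

\subsection{The dynamic kernel}

The convolution solution $K=k(\tau-\tau')$ is determined by its resolvent $r$~\cite{mhm,cm1}:
\begin{equation}\label{res}
k+r+r\ast k=0,\qquad
r(t)=\begin{cases}\Lambda'(\tau_0+t),&0<t<\alpha,\\ 0,&t>\alpha.\end{cases}
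\end{equation}
An overbar will denote the Laplace transform and $z^*$ the complex conjugate of $z$. For large $\re s$ we have $I+\bar k=M^{-1}$, where
\begin{equation}\label{M}
M(s)=I+\bar r(s)=e^{-s\alpha}\Lambda(\tau_1)+s\int_0^\alpha e^{-st}\Lambda(\tau_0+t)\,dt .
\end{equation}
The function $D=\det M$ is entire and tends to $1$ as $\abs s\to\infty$ in the closed right half-plane.

We call an episode \emph{divergent} if $D$ has a zero $s_0$ with $\re s_0>0$. In that case $k$ is not $O(e^{\sigma t})$ for any $\sigma<\re s_0$, since otherwise $(I+\bar k)M=I$ would hold at $s_0$. Conversely, the Paley--Wiener theorem for Volterra equations~\cite[ch.~2]{gls} states that an integrable $r$ has an integrable resolvent if $\det(I+\bar r)\ne0$ for $\re s\ge0$. Applying it to $e^{-\epsilon t}r$ and using~\eqref{res}, we find that a nondivergent episode has $k=O(e^{\epsilon t})$ for every $\epsilon>0$. Divergence is thus equivalent to exponential growth of the kernel.

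If $\Lambda_n\to\Lambda$ boundedly, almost everywhere and at $\tau_1$, then $D_n\to D$ locally uniformly by~\eqref{M}. Hurwitz's theorem then shows that \emph{a limit of nondivergent episodes is nondivergent}. In particular, the jumps in the acceleration at the ends of a divergent episode can be smoothed without removing the divergence.

If $\mathbf a=a(\tau)\mathbf e_3$ has a fixed axis, put $z(\tau)=\int_0^\tau a$ and $L_\pm=e^{\pm z}$. In a constant basis $\Lambda$ is diagonal with entries $L_+$, $L_-$ and $1$. Hence $D=m_+m_-$, where
\begin{equation}\label{m}
m_\pm(s)=1+\frac1{L_\pm(\tau_0)}\int_0^\alpha e^{-st}L_\pm'(\tau_0+t)\,dt .
\end{equation}

\subsection{The measured field}

A growing kernel would be harmless if actual radiation failed to excite it. This does not happen. \emph{If $D(s_0)=0$ and $\re s_0>0$, the field measured in a circularly polarized plane wave is not $O(e^{\sigma t})$ for any $\sigma<\re s_0$. The exceptions are at most two directions of propagation and, in each other direction, a discrete set of frequencies.}

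A wave in the direction $\mathbf n$ has the form $f=\mathbf e_{\mathbf n}e^{-i\omega u}$. Here $u=x^0-\mathbf n\cdot\mathbf x$, the sign of $\omega$ gives the helicity, and $\mathbf e_{\mathbf n}=\mathbf e_1+i\mathbf e_2$ for an orthonormal pair with $\mathbf e_1\times\mathbf e_2=\mathbf n$. Choose $y\ne0$ with $y^TM(s_0)=0$. If $F=O(e^{\sigma t})$ with $\sigma<\re s_0$, then transforming $\hat f=F+r\ast F$ at $s_0$ gives
\begin{equation}\label{Phi}
\int_0^\infty e^{-s_0t}\,y^T\Lambda(\tau_0+t)\mathbf e_{\mathbf n}\,e^{-i\omega u(t)}\,dt=0 .
\end{equation}
Along the worldline, $du/dt$ lies between two positive constants. The left side of~\eqref{Phi} is therefore the Fourier transform of an exponentially decaying function of $u$, and it is analytic near the real $\omega$-axis. If $y^T\mathbf e_{\mathbf n}\ne0$, this function of $u$ is not zero, so the real solutions of~\eqref{Phi} are isolated. Finally, $\mathbf n\mapsto\mathbf e_{\mathbf n}$ identifies the directions with the points of the conic $\mathbf e\cdot\mathbf e=0$ in the complex projective plane. The line $y^T\mathbf e=0$ meets this conic in at most two points, which proves the assertion.

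\section{Dynamic memory of general motion}

\subsection{The optimal threshold}

For an arbitrary episode, let
\[
\beta=\int_{\tau_0}^{\tau_1}\abs{\mathbf g}\,d\tau,\qquad
\varphi=\int_{\tau_0}^{\tau_1}\abs{\boldsymbol\Omega}\,d\tau .
\]
Our first result is the following. \emph{No episode with}
\begin{equation}\label{thr}
e^\beta(1+\varphi)\le2
\end{equation}
\emph{is divergent, and its kernel decays exponentially if the inequality is strict. For every pair $\beta,\varphi\ge0$ that violates~\eqref{thr}, there is a smooth divergent episode with these totals.}

The Hermitian and anti-Hermitian parts of $A$ have norms $\abs{\mathbf g}$ and $\abs{\boldsymbol\Omega}$. It follows that $\norm{\Lambda(\tau)}\le\exp\int_{\tau_0}^\tau\abs{\mathbf g}$ and
\[
\int_0^\alpha\norm{r}\,dt
\le\int_{\tau_0}^{\tau_1}(\abs{\mathbf g}+\abs{\boldsymbol\Omega})\norm\Lambda\,d\tau
\le e^\beta-1+\varphi e^\beta .
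\]
Under~\eqref{thr} we thus have $\norm{\bar r(s)}<1$ for $\re s>0$, and $M(s)$ is invertible there. If the inequality is strict, then $\int e^{\epsilon t}\norm r\,dt<1$ for some $\epsilon>0$. The Neumann series shows that $e^{\epsilon t}k$ is integrable, and~\eqref{res} then gives $k=O(e^{-\epsilon t})$.

For the converse, consider the following motion with a fixed axis and $\tau_0=0$. The observer coasts until $t=\pi$, receives an instantaneous boost of rapidity $\beta$, and coasts until $t=3\pi/2$. It then rotates with $a=i$ for a time $\varphi$. For real $x$,
\[
m_+(x+i)=1-(e^\beta-1)e^{-\pi x}-e^\beta e^{-3\pi x/2}\int_0^\varphi e^{-xt}\,dt .
\]
This function is real, equals $2-e^\beta(1+\varphi)<0$ at $x=0$, and tends to $1$ as $x\to\infty$. It therefore vanishes at some $x>0$. We can approximate this history, in the sense of Section~3.2, by smooth ones that have the same $\beta$ and $\varphi$ and whose acceleration begins at $t=0$. All sufficiently close approximations are divergent.

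The optimal constants are therefore $\beta=\ln2$ for translation, corresponding to the speed $3/5$, and $\varphi=1$ for rotation. The stepwise profiles of~\cite{cm1} require $1.2931$ and $\pi/2$.

\subsection{Acceleration with a fixed axis}

Let $\mathbf a=a(\tau)\mathbf e_3$ for $\tau\ge0$. This includes any rectilinear acceleration, any rotation of a stationary observer about a fixed axis, and their combinations. We prove the following result, in which no periodicity and no bound on the speed is assumed. \emph{If $a$ is bounded and Lipschitz and does not tend to zero as $\tau\to\infty$, then the motion has divergent episodes that begin arbitrarily late.}

The hypotheses hold on every tail of the motion, so it suffices to find one divergent episode. Suppose that there is none. We write $\theta=\re z$ for the rapidity and $L$ for either of $L_\pm$. The idea is to show that $L_+$ and $L_-$ both lose their high frequencies at late times, which is possible only for uniform acceleration.

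\emph{Bounded increments.} For the episode $[0,\alpha]$, let $m$ be given by~\eqref{m} and put
\[
p(s)=e^{-s\alpha}m(-s)=e^{-s\alpha}+\int_0^\alpha e^{-s(\alpha-t)}L'(t)\,dt .
\]
The function $p(s^*)^*$ is bounded in the right half-plane and has the same modulus as $m(s)$ on the imaginary axis. The function $m$ has no zeros with $\re s>0$ and tends to $1$ at infinity in the closed right half-plane. Its finitely many imaginary zeros cancel in the quotient $p(s^*)^*/m(s)$. The maximum principle applied to this bounded quotient gives
\begin{equation}\label{HB}
\abs{p(\sigma)}\le\abs{m(\sigma)}\qquad(\sigma>0).
\end{equation}
Let $b=\sup\abs a$ and $\sigma=2b$. Since $\abs{L'(t)}\le be^{bt}$, we have $\abs{m(\sigma)}\le2$, and hence $\abs{p(\sigma)}\le2$, for every $\alpha$. Moreover $\partial p/\partial\alpha=-\sigma p+L'(\alpha)$. Integration yields
\begin{equation}\label{incr}
\abs{L(t)-L(t')}\le4+4b\abs{t-t'}\qquad(t,t'\ge0).
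\end{equation}

These estimates show that every nonzero constant $a$ has a divergent episode. If $\re a\ne0$, then~\eqref{incr} fails for one of $L_\pm$. If $a$ is imaginary, then $\alpha\to\infty$ in~\eqref{HB} gives $\abs a/\abs{\sigma+a}\le\sigma/\abs{\sigma-a}$, which is false for $\sigma<\abs a$.

\emph{A limiting motion.} Choose $t_n\to\infty$ with $\abs{a(t_n)}$ bounded away from zero. By the Arzel\`a--Ascoli theorem we may assume that $a(t_n+t)\to a_\infty(t)$ locally uniformly on the real line. The limit is bounded and Lipschitz, and $a_\infty(0)\ne0$. By Section~3.2, neither $a_\infty$ nor any limit of its translates has a divergent episode.

The sequence $\theta(t_n)$ is bounded. Otherwise $\abs{L(t_n)}\to\infty$ along a subsequence for one choice of sign. Then~\eqref{incr} would give $L(t_n+t)/L(t_n)\to1$ for every $t$, and hence $a_\infty=0$. After passing to a subsequence we therefore have
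\begin{equation}\label{lim}
L_\pm(t_n+t)\to L_\pm^\infty(t),\qquad L_+^\infty L_-^\infty=1,\qquad
\abs{L_\pm(t_n+t)}\le C(1+\abs t).
\end{equation}

\emph{High frequencies.} We claim that there is a number $R$ such that, for every $R'>R$,
\begin{equation}\label{band}
\sup\Big\{\Big|\int_0^Te^{-i\omega t}L'(t)\,dt\Big|:\ T\ge0,\ R\le\abs\omega\le R'\Big\}<\infty .
\end{equation}
Fix a window $[c_1,c_2]$ of proper time and a number $s\ne0$. For $\tau$ in the window and $T\ge c_2$, define
\begin{align*}
Y(\tau)&=e^{-s\tau}L(\tau)+\int_\tau^{c_2}e^{-st}L'(t)\,dt+s^{-1}e^{-sc_2}L'(c_2),\\
Z(T)&=\int_{c_2}^Te^{-st}L'(t)\,dt-s^{-1}e^{-sc_2}L'(c_2).
\end{align*}
Then $Y(\tau)+Z(T)=e^{-s\tau}L(\tau)m(s)$, where $m$ now belongs to the episode $[\tau,T]$. Consequently, when $\re s>0$, the point $-Z(T)$ never lies on the curve $Y$. We say that the window is \emph{trapping} at $s$ if the following conditions hold.
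\begin{itemize}
\item[(i)] $Y\ne0$ and $\im(Y'/Y)\ne0$ throughout the window.
\item[(ii)] The window contains three disjoint closed intervals, on each of which $\arg Y$ changes by more than $2\pi$. The values of $\abs Y$ on the middle interval are all larger, or all smaller, than its values on the other two.
\item[(iii)] $\abs{Z(c_2)}<\min\abs Y$.
\end{itemize}
These conditions survive small changes of $s$ and uniformly small changes of $a$. They are also unaffected by translating the time or multiplying $L$ by a nonzero constant.

By Appendix~A, conditions (i) and (ii) imply that the curve $Y$ contains a closed loop that winds once around the origin. By (iii) the loop also winds around $-Z(c_2)$. If $\re s>0$, the point $-Z(T)$ cannot cross the loop as $T$ increases, so that
\begin{equation}\label{trap}
\abs{Z(T)}\le\max\abs Y\qquad(T\ge c_2).
\end{equation}
If the window is trapping at $s=i\omega$, it is trapping at $i\omega+x$ for small $x>0$. Letting $x\to0$ shows that~\eqref{trap} holds at $i\omega$ as well. To prove~\eqref{band}, it therefore suffices to find one window that is trapping at $i\omega$ for all $R\le\abs\omega\le R'$.

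Set $s=i\omega$ and let $\abs\omega\to\infty$ with the window fixed. Since $L''$ is bounded on the window, integration by parts and the Riemann--Lebesgue lemma give, uniformly in $\tau$,
\[
Y=e^{-i\omega\tau}L\Big[1\pm\frac{a}{i\omega}+o(1/\abs\omega)\Big],\qquad
Y'=-i\omega e^{-i\omega\tau}L .
\]
Thus (i) and (iii) hold for large $\abs\omega$, the argument of $Y$ turns at the rate $-\omega(1+o(1))$, and
\begin{equation}\label{rad}
\ln\abs{Y(\tau)}=\pm\Big[\theta(\tau)+\frac{\im a(\tau)}{\omega}\Big]+o(1/\abs\omega).
\end{equation}
Recall that a function that is not monotone has three points at which the middle value is larger than both others or smaller than both. There are now two cases.

If $\theta$ is not monotone on $[0,\infty)$, choose a window that contains such a triple. By~\eqref{rad}, small intervals around the three points satisfy (ii) for all large $\abs\omega$. This proves~\eqref{band}.

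If $\theta$ is monotone, it converges, because $\theta(t_n)$ is bounded. Hence $\re a_\infty=0$. The function $\im a_\infty$ cannot be monotone. If it were, it would have a nonzero limit at $+\infty$ or $-\infty$, and a nonzero constant would be a limit of translates of $a_\infty$; we have excluded this. Now apply~\eqref{rad} to $a_\infty$, whose rapidity is constant. We obtain a window that is trapping for $a_\infty$ whenever $\abs\omega\ge R$. Given $R'$, compactness shows that the translate of this window by $t_n$ is trapping for $a$ throughout $R\le\abs\omega\le R'$ when $n$ is large. This proves~\eqref{band} in the second case.

\emph{Conclusion of the proof.} Let $\psi$ be a function whose Fourier transform is smooth and has compact support in $\abs\omega>R$. Extend $L'$ by zero to negative times. By~\eqref{band} and Plancherel's theorem, $\psi\ast(L'1_{[0,T]})$ is bounded in $L^2$ uniformly in $T$. Since $L'$ grows at most linearly, Fatou's lemma shows that $\psi\ast L'$ is square integrable. The same is true of its derivative $\psi'\ast L'$, so $\psi\ast L'$ tends to zero at infinity.

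Evaluating at $t_n+t$ and using~\eqref{lim} with dominated convergence, we find $\psi\ast(L^\infty_\pm)'=0$. The Fourier transforms of the tempered functions $L^\infty_\pm$ are therefore supported in $[-R,R]$. By the Paley--Wiener--Schwartz theorem~\cite[Thm.~7.3.1]{hor}, both functions extend to entire functions of exponential type. Their product is $1$, so they have no zeros, and Hadamard's factorization gives $L_+^\infty(t)=C_1e^{C_2t}$. Thus $a_\infty$ is a nonzero constant, and it has a divergent episode. This contradiction completes the proof.

Hence a bounded Lipschitz acceleration with a fixed axis can escape divergence only by dying out.

\subsection{Almost periodic motion}

We now allow $\mathbf g$ and $\boldsymbol\Omega$ to change direction. We call a motion \emph{almost periodic} if
\begin{equation}\label{ap}
\Lambda(\tau)=\sum_\lambda\Lambda_\lambda e^{i\lambda\tau},\qquad
\sum_\lambda\norm{\Lambda_\lambda}^q<\infty\quad\text{for some }0<q<1,
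\end{equation}
where $\lambda$ runs over a countable set of real frequencies, which may be dense. This includes every quasi-periodic $\Lambda$ given by a $C^\infty$ function on a torus.

It also includes every periodic acceleration, continuous or not, for which the speed stays bounded away from $1$. Indeed, in that case Floquet's theorem gives $\Lambda=\Pi(\tau)e^{\tau\Theta}$, where $\Theta$ is diagonalizable with imaginary eigenvalues and $\Pi$ is periodic and Lipschitz. The Fourier coefficients of $\Pi$ satisfy $\sum n^2\norm{\Pi_n}^2<\infty$, and H\"older's inequality gives~\eqref{ap} for $2/3<q<1$.

A motion is called \emph{null} if $\mathbf a(\tau)=h(\tau)\mathbf a_0$, where $h$ is a complex function and $\mathbf a_0$ is a constant vector with $\mathbf a_0\cdot\mathbf a_0=0$. Then $\mathbf g$ and $\boldsymbol\Omega$ are perpendicular and equal in magnitude, and the frame undergoes null rotations about a fixed null direction. Here $A=hA_0$ with $A_0^3=0$, and the values of $r$ are combinations of $A_0$ and $A_0^2$. Thus $k=-r+r\ast r$, which vanishes for $t>2\alpha$. No episode of a null motion diverges.

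These are the only exceptions. Define the symmetric function
\[
\chi(x,y)=\tr\big[\Lambda(x)\Lambda(y)^{-1}\big]=\tr\big[\Lambda(x)\Lambda(y)^T\big]
\]
and consider, for a given $\tau_0$, the condition
\begin{equation}\label{sym}
\chi(\tau_0+t,\tau_0)+\chi(\tau_0-t,\tau_0)^*=6\quad\text{for all }t.
\end{equation}
We prove the following result. \emph{An almost periodic motion has a divergent episode if and only if it is not null. More precisely, if~\eqref{sym} fails at $\tau_0$, the durations of the divergent episodes that begin at $\tau_0$ form a set of positive lower density. Condition~\eqref{sym} fails at every point of continuity of $\mathbf a$ where $\abs{\mathbf g}\ne\abs{\boldsymbol\Omega}$, and it holds for all $\tau_0$ only if the motion is null.}

\emph{Long episodes.} Take $\tau_0=0$ and $\Lambda(0)=I$. For $\re s>0$,
\begin{equation}\label{MQ}
M(s)=I+Q_0(s)-e^{-s\alpha}Q_\alpha(s),
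\end{equation}
where
\[
Q_\alpha(s)=\int_0^\infty e^{-st}\Lambda'(\alpha+t)\,dt
=\sum_\lambda\frac{i\lambda\,e^{i\lambda\alpha}}{s-i\lambda}\,\Lambda_\lambda .
\]
Call a real number $\omega$ \emph{regular} if it differs from every $\lambda$ and $\sum\norm{\Lambda_\lambda}/\abs{\omega-\lambda}<\infty$. Almost every $\omega$ is regular, because $\sum\norm{\Lambda_\lambda}^q\abs{\omega-\lambda}^{-q}$ is locally integrable and $q<1$.

Suppose that $\alpha_n\to\infty$ and $e^{i\lambda\alpha_n}\to\eta_\lambda$ for each $\lambda$. Let $Q_\infty$ be the series for $Q_\alpha$ with $\eta_\lambda$ in place of $e^{i\lambda\alpha}$. For regular $\omega$, consider the polynomial
\begin{equation}\label{Delta}
\Delta(\zeta)=\det\big[I+Q_0(i\omega)-\zeta Q_\infty(i\omega)\big].
\end{equation}
We need the following lemma. \emph{If $\Delta$ is not identically zero and has a root with $0<\abs{\zeta_0}<1$, then the episodes $[0,\alpha_n]$ diverge for all large $n$. They have zeros $s_n$ with $\alpha_n\re s_n\to-\ln\abs{\zeta_0}$.}

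To prove it, choose $\vartheta_n\in[0,2\pi)$ congruent to $\omega\alpha_n$ modulo $2\pi$, and set $s=i\omega+(w-i\vartheta_n)/\alpha_n$. Then $e^{-s\alpha_n}=e^{-w}$. For $w$ in a compact subset of the open right half-plane we have $\abs{s-i\omega}\le C\re s$, and hence $\abs{\omega-\lambda}\le(1+C)\abs{s-i\lambda}$. The terms of the series in~\eqref{MQ} are thus dominated by a constant multiple of $\norm{\Lambda_\lambda}(1+1/\abs{\omega-\lambda})$. It follows that $D(s)\to\Delta(e^{-w})$ locally uniformly in $w$. The lemma now follows from Hurwitz's theorem.

\emph{A trace condition.} Apply the lemma with all $\eta_\lambda=1$, so that $Q_\infty=Q_0$. If $\nu_j$ are the eigenvalues of $Q_0(i\omega)$, then
\[
\Delta(\zeta)=\prod_{j=1}^3\big[1+(1-\zeta)\nu_j\big],\qquad\Delta(1)=1 .
\]
An eigenvalue with $\re\nu_j<-1$ gives a root $\zeta_0=1+1/\nu_j$ with $0<\abs{\zeta_0}<1$. Such an eigenvalue exists if $\re\tr Q_0(i\omega)<-3$. Put $b_\lambda=\re\tr\Lambda_\lambda$. Since $\sum b_\lambda=3$,
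\begin{equation}\label{H}
3+\re\tr Q_0(i\omega)=\omega H(\omega),\qquad
H(\omega)=\sum_\lambda\frac{b_\lambda}{\omega-\lambda}.
\end{equation}
The left side of~\eqref{sym} equals $2\sum b_\lambda e^{i\lambda t}$. If~\eqref{sym} fails, then $b_\mu\ne0$ for some $\mu\ne0$. Appendix~B shows that $H$ takes both signs at regular frequencies arbitrarily near $\mu$. Hence~\eqref{H} is negative at some regular $\omega$.

Let $d(\alpha)=\sum\norm{\Lambda_\lambda}\abs{e^{i\lambda\alpha}-1}$, where only nonzero coefficients are retained. The lemma applies to every sequence with $\alpha_n\to\infty$ and $d(\alpha_n)\to0$. There are therefore $\epsilon,\kappa>0$ such that every sufficiently long episode with $d(\alpha)<\epsilon$ has a zero with $\re s>\kappa/\alpha$. The function $d$ is uniformly almost periodic and vanishes at $0$. The set where $d<\epsilon$ thus contains an interval of fixed length within every sufficiently long interval, and so it has positive lower density.

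Next, orthogonality gives $\tr[(\Lambda-I)^T(\Lambda-I)]=6-2\tr\Lambda$. At a point of continuity of $\mathbf a$ this implies
\[
\chi(\tau_0+t,\tau_0)=3+(\mathbf a\cdot\mathbf a)\,t^2+o(t^2).
\]
Thus~\eqref{sym} requires $\re(\mathbf a\cdot\mathbf a)=\abs{\mathbf g}^2-\abs{\boldsymbol\Omega}^2=0$.

\emph{The exceptional motions.} Suppose that~\eqref{sym} holds for every $\tau_0$, and let $\xi_t(y)=\chi(y+t,y)-3$. By the symmetry of $\chi$, the condition reads $\xi_t(y)=-\xi_t(y-t)^*$. Hence $\xi_t(y)=\xi_t(y-2t)$. The Fourier coefficient $c_\mu(t)$ of the almost periodic function $\xi_t$ at the frequency $\mu$ is continuous in $t$ and satisfies $(1-e^{-2i\mu t})c_\mu(t)=0$. It therefore vanishes identically when $\mu\ne0$. Consequently $\xi_t(y)=\xi(t)$ is independent of $y$, and it is purely imaginary.

Lift $\Lambda$ continuously to $U(\tau)\in SL(2,\mathbb C)$ with $U(0)=I$. The function $V(x,y)=\tr[U(x)U(y)^{-1}]$ satisfies
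\[
V^2=\chi+1=4+\xi(x-y),\qquad V(x,x)=2 .
\]
Since $\re V^2=4$, continuity shows that $V$ is the principal square root of $4+\xi(x-y)$. Thus $V=W(x-y)$ for a bounded continuous function $W$. Every translate of $W$ is a linear combination of the four entries of $U$. A continuous function whose translates span a finite-dimensional space is an exponential polynomial~\cite{ak}, and a bounded one is a trigonometric polynomial.

Write $W=W_1+iW_2$ with $W_1$ and $W_2$ real. Then $(W_1+W_2)(W_1-W_2)=4$. In a product of real trigonometric polynomials the highest frequencies, which are nonnegative, add. Both factors are therefore constant, and $V\equiv2$.

Finally, write $U=I+N$. Taking $y=0$ gives $\tr N=0$, so that $U^{-1}=I-N$. The identity $V\equiv2$ becomes $\tr[N(x)N(y)]=0$. The form $\tr(NN')$ is nondegenerate on the three-dimensional space of traceless matrices, so a subspace on which it vanishes has dimension at most one. Hence $N(\tau)$ is a scalar multiple of one nilpotent matrix, and so is $U'U^{-1}$. The motion is null, as required.

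In particular, every accelerated almost periodic observer with a nonrotating frame has divergent episodes, whatever the amplitude of its motion.

\subsection{Periodic acceleration}

For periodic acceleration the conclusion can be strengthened from some long episodes to nearly all of them. \emph{Let $\mathbf a$ be continuous and periodic, and let the speed stay bounded away from $1$. For each $\tau_0$ and each $\epsilon>0$, every sufficiently long episode with}
\begin{equation}\label{stop}
\Big|\frac{\partial\chi}{\partial\tau_1}(\tau_1,\tau_0)\Big|\ge\epsilon
\end{equation}
\emph{is divergent.}

Take $\tau_0=0$ and $\Lambda(0)=I$. Let $\ell$ be the period and $\Gamma=\Lambda(\ell)$, so that $\Lambda(t+\ell)=\Lambda(t)\Gamma$. The powers of $\Gamma$ are bounded. The frequencies in~\eqref{ap} form a discrete set, and every other real number is regular.

Suppose that the episodes $[0,\alpha_n]$, with $\alpha_n\to\infty$, satisfy~\eqref{stop} and do not diverge. Along a subsequence, $e^{i\lambda\alpha_n}\to\eta_\lambda$ for each $\lambda$, and $\Lambda(\alpha_n+t)$ converges uniformly, together with its derivative, to a function $\Lambda_\infty(t)$. This function satisfies $\Lambda_\infty(t+\ell)=\Lambda_\infty(t)\Gamma$ and $\abs{\tr\Lambda_\infty'(0)}\ge\epsilon$. Define the entire functions
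\[
P(s)=\int_0^\ell e^{-st}\Lambda(t)\,dt,\qquad
P_\infty(s)=\int_0^\ell e^{-st}\Lambda_\infty'(t)\,dt .
\]
Summing over periods gives
\[
I+Q_0=sP\,(I-e^{-s\ell}\Gamma)^{-1},\qquad
Q_\infty=P_\infty\,(I-e^{-s\ell}\Gamma)^{-1}.
\]
By~\eqref{MQ}, the matrices $M$ of our episodes converge locally uniformly to $I+Q_0$ in the open right half-plane. Hurwitz's theorem shows that $\det P$ has no zeros there. By Appendix~C it then has none in the open left half-plane either. The meromorphic function
\[
G(s)=\tr\big[Q_\infty(I+Q_0)^{-1}\big]=s^{-1}\tr\big[P_\infty P^{-1}\big]
\]
can therefore have poles only on the imaginary axis.

Let $\omega$ be regular and $I+Q_0(i\omega)$ invertible. An eigenvalue of $Q_\infty(I+Q_0)^{-1}$ at $i\omega$ of modulus greater than $1$ would give a root of~\eqref{Delta} with $0<\abs\zeta<1$, contrary to the lemma. Thus $\abs{G(i\omega)}\le3$ outside a discrete set, and $G$ is entire. An entire quotient of two entire functions of exponential type is itself of exponential type~\cite{levin}.

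As $x\to+\infty$ we have $xP(x)\to I$ and $xP_\infty(x)\to\Lambda_\infty'(0)$, so that
\begin{equation}\label{Gx}
xG(x)\to\tr\Lambda_\infty'(0).
\end{equation}
Likewise $xe^{-x\ell}P(-x)\to\Gamma$ and $xe^{-x\ell}P_\infty(-x)\to\Lambda_\infty'(\ell)$, so that $G(-x)\to0$. Hence $G$ is bounded on both axes. The Phragm\'en--Lindel\"of principle in the four quadrants shows that $G$ is bounded, and therefore $G\equiv0$. This contradicts~\eqref{Gx} and completes the proof.

As an example, consider the rectilinear vibration $g(\tau)=g_0\cos(2\pi\tau/\ell)$, for which
\[
\frac{\partial\chi}{\partial\tau_1}=2g(\tau_1)\sinh[\theta(\tau_1)-\theta(\tau_0)] .
\]
This function has finitely many zeros in each period. For every $g_0\ne0$ and every starting time, the durations of the divergent episodes therefore have density one.

\section{Discussion}

Chicone and Mashhoon stated that nonuniform acceleration in general makes the convolution kernel unstable, and they proved this for stepwise profiles and their smooth approximations~\cite{cm1}. The results above give that statement a precise form. Episodes that satisfy~\eqref{thr} never diverge, and neither do null motions. On the other hand, a bounded Lipschitz acceleration with a fixed axis leads to divergence unless it dies out, and an almost periodic motion does so unless it is null. The divergence appears in the measured field itself. It cannot be avoided by restricting the theory to small velocities or weak accelerations. Kinetic memory gives bounded fields in all of these episodes.

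Three limitations should be noted. The growth rate guaranteed in Section~4.3 is only of order $1/\alpha$, so the divergence may develop slowly. Our results concern the convolution kernel, and do not by themselves exclude the other solutions of~\eqref{post} described in~\cite{cm2}. Finally, for motions that have no fixed axis and are not almost periodic, we have obtained only the threshold~\eqref{thr}. It remains open whether every such motion without divergent episodes must approach null motions at late times.

\appendix

\section*{Appendix A}

Let $Y$ satisfy conditions (i) and (ii) of Section~4.2. By (i) we can parametrize the curve by $\gamma=\pm\arg Y$, with the sign chosen so that $\gamma$ increases. Write $\abs Y=\rho(\gamma)$. Suppose that $\rho$ is larger on the middle interval; the other case is the same with the inequalities reversed.

Choose $\gamma_0$ in the middle interval. Since the outer intervals are longer than $2\pi$, there are positive integers $j$ and $l$ such that $\gamma_0-2\pi j$ lies in the first and $\gamma_0+2\pi l$ lies in the third. The continuous function $\rho(\gamma+2\pi)-\rho(\gamma)$ is then positive at one of the points $\gamma_0-2\pi j,\dots,\gamma_0-2\pi$. It is negative at one of the points $\gamma_0,\dots,\gamma_0+2\pi(l-1)$. It therefore vanishes at some $\gamma$, and the arc from $\gamma$ to $\gamma+2\pi$ is a closed loop. This loop has winding number $\pm1$ about every point of modulus less than $\min\abs Y$, and winding number $0$ about every point of modulus greater than $\max\abs Y$.

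\section*{Appendix B}

Let $H$ be given by~\eqref{H}, where $\sum\abs{b_\lambda}^q<\infty$ and $b_\mu\ne0$. Given $\delta>0$, write
\[
H(\omega)=\frac{b_\mu}{\omega-\mu}+H_1(\omega)+H_2(\omega),
\]
where $H_1$ is a finite sum over frequencies other than $\mu$ and the coefficients in $H_2$ satisfy $\sum\abs{b_\lambda}^q<\delta$. On the interval $J=(\mu-\epsilon,\mu+\epsilon)$,
\[
\int_J\abs{H_2}^q\,d\omega\le\frac{2\delta\,\epsilon^{1-q}}{1-q}.
\]
By Chebyshev's inequality, the subset of $J$ on which $\abs{H_2}\ge\abs{b_\mu}/(2\epsilon)$ has measure at most $C\delta\epsilon$, where $C$ depends only on $q$ and $b_\mu$. Choose $\delta<1/C$. For all small $\epsilon$ we also have $\abs{H_1}<\abs{b_\mu}/(2\epsilon)$ on $J$. Each half of $J$ then contains a set of positive measure on which $H$ has the sign of $b_\mu/(\omega-\mu)$. These signs are opposite, and both sets contain regular frequencies.

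\section*{Appendix C}

In the setting of Section~4.4, suppose that $\det P$ has no zeros in the open right half-plane. We show that it has none in the open left half-plane. Define
\[
B(s)=\frac{e^{-3s\ell}\,[\det P(-s^*)]^*}{\det P(s)} .
\]
The numerator and denominator are bounded in the right half-plane and have equal moduli on the imaginary axis. The denominator has no zeros in the open half-plane and is analytic across the axis. In its canonical factorization~\cite[ch.~II]{gar} the inner factor is therefore $e^{-\kappa s}$ for some $\kappa\ge0$. Since $\det P(x)\sim x^{-3}$ as $x\to+\infty$, we have $\kappa=0$. Thus the denominator is outer, and $\abs B\le1$ in the right half-plane.

A zero of $\det P$ in the open left half-plane would give a zero $s_1$ of $B$ with $\re s_1>0$. Schwarz's lemma would then imply
\begin{equation}\label{C1}\tag{C1}
\abs{B(x)}\le\frac{\abs{x-s_1}}{\abs{x+s_1^*}}=1-\frac{2\re s_1}{x}+O(x^{-2}).
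\end{equation}
On the other hand, $A$ is continuous and $A(\ell)=A(0)$, so that
\[
xP(x)=I+\frac{A(0)}x+o(1/x),\qquad
xe^{-x\ell}P(-x)=\Big[I-\frac{A(0)}x+o(1/x)\Big]\Gamma .
\]
Because $\tr A=0$ and $\det\Gamma=1$, both determinants equal $1+o(1/x)$. Hence $\abs{B(x)}=1+o(1/x)$, which contradicts~\eqref{C1}.

\end{document}
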